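\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{\mathcal F}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\vep{\varepsilon}
\def\rmin{r_{\min}}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A covering proof for visible parts]{A covering proof of the dimension
bound for visible parts of self-similar sets with finite rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
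\subjclass[2020]{28A80}
\keywords{Visible part, Assouad dimension, self-similar set}

\begin{abstract}
We give an elementary proof of a theorem of J\"arvenp\"a\"a, J\"arvenp\"a\"a,
Suomala and Wu. For a self-similar set with a finite rotation group and the weak
separation condition, the theorem bounds the Assouad dimension of each visible
part in terms of the Hausdorff dimensions of penetrable parts. The original
proof rests on Furstenberg's dimension conservation principle. Ours consists of
two covering estimates and a geometric series, and it uses no ergodic theory,
micro-sets or slicing theorems.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A point of a compact set $K\subset\R^d$ is visible from a hyperplane $L$ if no
other point of $K$ lies on the perpendicular segment joining it to $L$. The
visible points form the visible part of $K$, see \eqref{visibledef}. This subset
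of $K$ has the same projection onto $L$ as $K$ does, so its dimension is at
least that of the projection. The question is how much larger it can be.

It was conjectured that almost all visible parts have Hausdorff dimension at
most $d-1$, see \cite[Problem 11]{Mat04}. General upper bounds smaller than $d$
were obtained by Orponen \cite{O23} and improved by D\k{a}browski \cite{D}. The
conjecture itself has recently turned out to be false, see Orponen's
construction \cite{O26}. The sharp planar bound $\frac32$ is due to Orponen and
Rutar; we quote it from the preprint of He, Jian and Liang \cite{HJL}, who deduce
the bound $d-\frac12$ in $\R^d$. The value $d-1$ is nevertheless correct for
several classes of planar sets. These include quasicircles \cite{JJMO} and
fractal percolation \cite{AJJRS}. Falconer and Fraser \cite{FF} treated
self-similar sets with the convex open set condition all of whose projections
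are intervals, and Rossi \cite{R} used weak tangents to treat dominated
self-affine sets under a projection condition.

E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW} found a bound
for self-similar sets which holds in every direction and requires no assumption
on the projections (Theorem~\ref{main} below). Their proof, the only one we know
of, passes to a micro-set of the closure of the visible part. It applies
Furstenberg's dimension conservation theorem \cite{Fu08}, an ergodic theoretic
result, in a version for the Assouad dimension which has to be read off from
Furstenberg's proof. The resulting large fibres are then transferred back to $K$
and reassembled by Marstrand's slicing inequality \cite{Mar}.

In this paper, we prove the same theorem directly from the definitions of the
two dimensions. Call a point of $K$ opaque at scale $r$ if the part of $K$ within
distance $r$ of it stops all lines of sight passing within distance $\vep r$.
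Let $r\le\rho\le R$, let $s$ exceed the claimed bound, and consider the visible
points in a set of diameter $R$. Those which are opaque at scale $\rho$ cannot be
stacked behind each other, so a constant times $(R/\rho)^{d-1}$ sets of diameter
$\rho$ cover them (Lemma~\ref{opaque}). In each of these sets, the points which
are not opaque at any further scale down to $r$ stay close to small copies of the
penetrable parts, so a constant times $(\rho/r)^s$ sets of diameter $r$ cover
them (Lemma~\ref{nonopaque}). Since $s>d-1$, the sum of
$(R/\rho)^{d-1}(\rho/r)^s$ over dyadic $\rho\le R$ is at most a constant times
$(R/r)^s$, which proves the theorem. In Section~\ref{examples}, we show that the
argument also applies to some infinite rotation groups, and that the separation
assumption cannot be omitted.

Some of the ingredients are not new. The penetrable part was introduced in
\cite{JJSW}, together with the observation that a small copy of $K$ hides what
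lies behind its non-penetrable points. Blocking by pieces with large projections
is also the mechanism in \cite{AJJRS}. Iterating one efficient finite cover, as
in Lemma~\ref{nonopaque}, is a classical way of passing from Hausdorff dimension
to covering numbers; compare Furstenberg \cite{Fu67} and Falconer \cite{F89,F95}.
Lemma~\ref{cover} is a standard consequence of weak separation \cite{Z}, which
we reprove. Our contribution is to sort the points according to their last opaque
scale. This step takes the place of dimension conservation.

\section{Results}\label{results}

Let $d\ge2$ and $\N:=\{1,2,\dots\}$. Balls $B(x,r)$ are closed. Consider a finite
family $\cF:=\{f_i(x)=r_iO_i(x)+t_i\}_{i\in\Lambda}$ of similarities of $\R^d$,
with $0<r_i<1$, $O_i$ orthogonal and $t_i\in\R^d$. The \emph{self-similar set}
generated by $\cF$ is the nonempty compact set $K$ with
$K=\bigcup_{i\in\Lambda}f_i(K)$. The \emph{rotation group} $G(\cF)$ is the
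smallest closed group containing the maps $O_i$. We write $\Lambda^*$ for the set
of finite words. For $u=u_1\dots u_n\in\Lambda^*$, the map
$f_u:=f_{u_1}\circ\dots\circ f_{u_n}$ has ratio $r_u$ and orthogonal part
$O_u\in G(\cF)$. Set $\rmin:=\min_i r_i$.

\begin{definition}
The system $\cF$ satisfies the \emph{weak separation condition} if no sequence of
maps $f_u^{-1}\circ f_v\ne\Id$, where $u,v\in\Lambda^*$, converges pointwise to
$\Id$.
\end{definition}

Given $\theta\in S^{d-1}$ and a point $y$ on the line $\langle\theta\rangle$
spanned by $\theta$, let $L_\theta:=\theta^\perp$ and $L_{\theta,y}:=y+L_\theta$.
The orthogonal projections onto these hyperplanes are $P_\theta$ and
$P_{\theta,y}$. If $L_{\theta,y}\cap K=\emptyset$, the \emph{visible part} of $K$
from $L_{\theta,y}$ is
\begin{equation}\label{visibledef}
 V_{\theta,y}(K):=\{x\in K\mid[x,P_{\theta,y}(x)]\cap K=\{x\}\},
\end{equation}
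where $[x,x']$ is the segment from $x$ to $x'$. Following \cite{JJSW}, the
\emph{penetrable part} of $K$ in direction $\theta$ is the compact set
\[
 \Pen_\theta(K):=\{x\in K\mid P_\theta(x)\notin\Int(P_\theta(K))\},
\]
the interior being taken in $L_\theta$.

Let $N_m(A)$ be the least number of sets of diameter at most $2^{-m}$ which cover
$A$. The \emph{Assouad dimension} $\dimA(F)$ of a bounded set $F\subset\R^d$ is
the infimum of those $s\ge0$ for which there are $C$ and $k_0$ such that
\[
 N_m(A)\le C2^{(m-k)s}\quad\text{whenever }m\ge k\ge k_0,\ A\subset F
 \text{ and }\diam(A)\le2^{-k}.
\]
It is clearly stable under finite unions. The Hausdorff dimension is denoted by
$\dimH$. The result to be proved is \cite[Theorem 2.4]{JJSW}.

\begin{theorem}\label{main}
Suppose that $\cF$ satisfies the weak separation condition and that $G(\cF)$ is
finite. If $\theta\in S^{d-1}$, $y\in\langle\theta\rangle$ and
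$L_{\theta,y}\cap K=\emptyset$, then
\begin{equation}\label{eq:main}
 \dimA(V_{\theta,y}(K))\le
 \max\Bigl\{d-1,\max_{g\in G(\cF)}\dimH(\Pen_{g(\theta)}(K))\Bigr\}.
\end{equation}
\end{theorem}

For the rest of this section, we assume the weak separation condition and fix
$\theta$ and $y$ as in the theorem. After rescaling, $\diam(K)\le1$. We begin
with the only fact we need about weak separation.

\begin{lemma}\label{cover}
There is $M\in\N$ such that, for all $n\in\N$, every $A\subset K$ with
$\diam(A)\le2^{-n}$ is covered by at most $M$ sets $f_u(K)$ with
\begin{equation}\label{size}
 \rmin2^{-n}<r_u\le2^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
The sets $f_u(K)$ with \eqref{size} cover $K$, so it suffices to bound the number
of distinct maps $f_u$ which satisfy \eqref{size} and $f_u(K)\cap A\ne\emptyset$.
Pick $a\in A$ and let $T(x):=2^n(x-a)$. The corresponding maps $T\circ f_u$
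belong to the set of similarities $\phi$ with ratio in $[\rmin,1]$ and
$\phi(K)\cap B(0,1)\ne\emptyset$. This is a fixed compact subset of the finite
dimensional space of affine maps. If their number were unbounded as $A$ and $n$
vary, compactness would give pairs
$\phi_j=T_j\circ f_{u_j}\ne\psi_j=T_j\circ f_{v_j}$ converging to one and the same
similarity. Then $\Id\ne f_{u_j}^{-1}\circ f_{v_j}=\phi_j^{-1}\circ\psi_j\to\Id$,
contrary to weak separation.
\end{proof}

\begin{definition}
Let $0<\vep<1$ and $n\in\N$. A point $x\in K$ is \emph{opaque at level $n$} if
every line parallel to $\theta$ which meets $B(x,\vep2^{-n})$ also meets
$K\cap B(x,2^{-n})$. The set of these points is denoted by
$\Omega_n=\Omega_n(\vep)$.
\end{definition}

Our first estimate concerns visible opaque points. Fix $k_0\in\N$ with
$2^{-k_0}<\dist(K,L_{\theta,y})$, and let $V$ be the part of $V_{\theta,y}(K)$
lying on one given side of $L_{\theta,y}$.

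\begin{lemma}\label{opaque}
For every $0<\vep<1$, there is $C=C(d,\vep)$ such that
\[
 N_{n+1}(A\cap\Omega_n)\le C2^{(n-k)(d-1)}
\]
whenever $n\ge k\ge k_0$, $A\subset V$ and $\diam(A)\le2^{-k}$.
\end{lemma}

\begin{proof}
Write $h(x):=\dist(x,L_{\theta,y})$. Suppose that $x,x'\in V\cap\Omega_n$ and
$|P_\theta(x)-P_\theta(x')|\le\vep2^{-n}$. Since $x$ is opaque, the line through
$x'$ parallel to $\theta$ contains a point $w\in K\cap B(x,2^{-n})$. As
$n\ge k_0$, this point is on the same side of $L_{\theta,y}$ as $x$ and $x'$.
Since $x'$ is visible,
\[
 h(x')\le h(w)\le h(x)+2^{-n}.
\]
By symmetry, $|h(x)-h(x')|\le2^{-n}$, and hence $|x-x'|\le2\cdot2^{-n}$.

Now divide $P_\theta(A)\subset L_\theta$ into at most $C'(d,\vep)2^{(n-k)(d-1)}$
pieces of diameter at most $\vep2^{-n}$. The part of $A\cap\Omega_n$ projecting
into any one piece has diameter at most $2\cdot2^{-n}$, so it is covered by
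$C''(d)$ sets of diameter at most $2^{-n-1}$.
\end{proof}

Our second estimate concerns points which fail to be opaque throughout a range
of levels.

\begin{lemma}\label{nonopaque}
Let $G(\cF)$ be finite and $s>\max_{g\in G(\cF)}\dimH(\Pen_{g(\theta)}(K))$. There
are $0<\vep<1$ and $p\in\N$ such that
\begin{equation}\label{eq:nonopaque}
 N_m(A)\le2^{(m+p-n)s}
\end{equation}
whenever $1\le n\le m$, $A\subset K\setminus\bigcup_{n\le j<m}\Omega_j$ and
$\diam(A)\le2^{-n}$.
\end{lemma}

\begin{proof}
Let $M$ be as in Lemma~\ref{cover} and let
$\Theta:=\{g(\theta)\mid g\in G(\cF)\}$. The set
$\bigcup_{\tau\in\Theta}\Pen_\tau(K)$ is compact and its Hausdorff dimension is
less than $s$. Hence it is contained in a finite union $U=U_1\cup\dots\cup U_q$
of open sets such that, for some $p_1,\dots,p_q\in\N$,
\begin{equation}\label{efficient}
 \diam(U_l)\le2^{-p_l}\quad\text{and}\quad M\sum_{l=1}^q2^{-p_ls}\le1.
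\end{equation}
For each of the finitely many $\tau\in\Theta$, the compact set
$P_\tau(K\setminus U)$ lies in $\Int(P_\tau(K))$. So there is $0<\delta<1$ such
that, for all $\tau\in\Theta$ and $z\in K\setminus U$,
\begin{equation}\label{block}
 \text{every line parallel to $\tau$ which meets $B(z,\delta)$ also meets $K$.}
\end{equation}
Set $\vep:=\rmin\delta$ and $p:=\max_lp_l$.

Let $u$ satisfy \eqref{size} and let $z\in K\setminus U$. Take
$\tau=O_u^{-1}(\theta)$ in \eqref{block} and apply $f_u$. We find that every line
parallel to $\theta$ which meets $B(f_u(z),\delta r_u)$ also meets $f_u(K)$. Since
$\delta r_u\ge\vep2^{-n}$ and $f_u(K)\subset K\cap B(f_u(z),2^{-n})$, this shows
that
\begin{equation}\label{copy}
 f_u(K\setminus U)\subset\Omega_n.
\end{equation}

Fix $m$. We prove \eqref{eq:nonopaque} in the larger range $1\le n\le m+p$ by
downward induction on $n$. If $m\le n\le m+p$, it holds because $N_m(A)\le1$. Let
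$n<m$, and cover $A$ by at most $M$ sets $f_u(K)$ as in Lemma~\ref{cover}. Since
$A\cap\Omega_n=\emptyset$, inclusion \eqref{copy} implies that $A$ is the union of
the sets $A\cap f_u(U_l)$. Such a set has diameter at most $2^{-n-p_l}$ and misses
$\Omega_j$ for $n+p_l\le j<m$. As $n<n+p_l\le m+p$, the induction hypothesis and
\eqref{efficient} give
\[
 N_m(A)\le M\sum_{l=1}^q2^{(m+p-n-p_l)s}\le2^{(m+p-n)s}.\qedhere
\]
\end{proof}

It remains to combine the two estimates.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s$ be larger than the right hand side of \eqref{eq:main}. Since
$L_{\theta,y}$ has two sides, it suffices to prove that $\dimA(V)\le s$. Take
$\vep$ and $p$ from Lemma~\ref{nonopaque} and then $C$ from Lemma~\ref{opaque}.

Let $m\ge k\ge k_0$ and let $A\subset V$ with $\diam(A)\le2^{-k}$. Sort the points
of $A$ by the last level in $\{k,\dots,m-1\}$ at which they are opaque, if there
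is one. Thus $A$ is the union of the sets
\[
 A_*:=A\setminus\bigcup_{k\le j<m}\Omega_j\quad\text{and}\quad
 A_n:=(A\cap\Omega_n)\setminus\bigcup_{n<j<m}\Omega_j,\quad k\le n<m.
\]
Lemma~\ref{nonopaque} applies to $A_*$ at level $k$. By Lemma~\ref{opaque}, $A_n$
is a union of at most $C2^{(n-k)(d-1)}$ subsets of diameter at most $2^{-n-1}$,
and Lemma~\ref{nonopaque} applies to each of them at level $n+1$. Therefore
\begin{align*}
 N_m(A)&\le2^{(m+p-k)s}+\sum_{n=k}^{m-1}C2^{(n-k)(d-1)}\,2^{(m+p-n-1)s}\\
 &\le2^{ps}\Bigl(1+C\sum_{j=0}^\infty2^{-j(s-d+1)}\Bigr)2^{(m-k)s}.
\end{align*}
The series converges because $s>d-1$, and the factor in front of $2^{(m-k)s}$ does
not depend on $A$, $k$ or $m$. Hence $\dimA(V)\le s$.
\end{proof}

\section{Examples}\label{examples}

We close with two examples, one for each assumption of Theorem~\ref{main}. They
are not needed for its proof. The finiteness of $G(\cF)$ was used only to obtain
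\eqref{efficient} and \eqref{block}. The first example shows that these may also
be available for infinite groups.

\begin{example}\label{infinite}
Let $d=2$, let $\cF$ satisfy the weak separation condition, and let $G(\cF)$ be
arbitrary. Fix $\theta\in S^1$ and $J\in\N$, and assume that $P_{g(\theta)}(K)$ is
a union of at most $J$ nondegenerate closed intervals for every $g\in G(\cF)$. We
claim that
\[
 \dimH(V_{\theta,y}(K))=\dimA(V_{\theta,y}(K))=1
\]
whenever $L_{\theta,y}\cap K=\emptyset$.

The lower bound holds because the visible part projects onto $P_\theta(K)$. For
the upper bound, assume again that $\diam(K)\le1$. Given $s>1$, choose $p\in\N$
with $16JM2^{p(1-s)}\le1$ and put $\delta:=2^{-p}$. For $\tau=g(\theta)$, let
$U^\tau$ consist of those $z\in K$ for which $P_\tau(z)$ is within distance
$\delta$ of an endpoint of one of the intervals forming $P_\tau(K)$. Then
\eqref{block} holds for $z\in K\setminus U^\tau$. Moreover, $U^\tau$ lies in $2J$
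rectangles of size $2\delta\times1$, and so in $16J2^p$ squares of side
$\delta/2$. Hence it is a union of sets $U_l^\tau$ satisfying \eqref{efficient}
with all $p_l$ equal to $p$. The proof of Lemma~\ref{nonopaque} now goes through
if, inside $f_u(K)$, we use the sets $U_l^\tau$ with $\tau=O_u^{-1}(\theta)$ in
place of the sets $U_l$. The rest of Section~\ref{results} is unchanged and gives
$\dimA(V_{\theta,y}(K))\le s$.
\end{example}

\begin{remark}
The open set condition implies weak separation \cite{BG,Z}. Thus the case $J=1$
of Example~\ref{infinite} recovers the theorem of Falconer and Fraser \cite{FF}
mentioned in the introduction, without convexity of the open set and with the
Assouad dimension in place of the box counting dimension.
\end{remark}

The second example shows that Theorem~\ref{main} fails without weak separation.
It combines overlaps of the kind used in \cite{BG,FHOR} with the fact, also
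exploited in \cite{R}, that a sufficiently small set is entirely visible in
almost all directions.

\begin{example}
Let $b:=100$ and $a:=\sum_{k=0}^\infty b^{-2^k}=\sum_{j=1}^\infty a_jb^{-j}$, where
$a_j\in\{0,1\}$. Let $E\subset\R$ be generated by the maps $\phi_c(x):=(x+c)/b$,
$c\in\{0,1,a\}$. For the words $u=(a,0,\dots,0)$ and $v=(0,a_1,\dots,a_n)$ of
length $n+1$, the map $\phi_v^{-1}\circ\phi_u$ is the translation by
$b^n\sum_{j>n}a_jb^{-j}$. When $n$ is a power of $2$, this number is positive and
at most $2b^{-n}$, so weak separation fails. By \cite[Theorem 3.1]{FHOR}, a
self-similar subset of $\R$ which is not a singleton and whose defining system
fails the weak separation condition has Assouad dimension $1$. Taking products of
separated subsets of $E$, we see that $K:=E\times E$ has Assouad dimension $2$.

The set $K$ is generated by nine homotheties of ratio $1/100$, so its rotation
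group is trivial and $\dimH(K)<1$. Thus the right hand side of \eqref{eq:main}
equals $1$. The difference set $K-K$ is generated by at most $81$ such
homotheties, so $\dimH(K-K)<1$ as well. Since $z\mapsto z/|z|$ is locally
Lipschitz away from the origin, the directions spanned by pairs of points of $K$
form a set of zero length. In every other direction $\theta$, we have
$V_{\theta,y}(K)=K$, and the left hand side of \eqref{eq:main} equals $2$.
\end{example}

\end{document}
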